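\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\reldist}{\mathsf{rel}\text{-}\mathsf{dist}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
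\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Testing convexity with relative error takes linearly many samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rademacher and Vempala \cite{RV04} introduced the problem of testing whether a set $S\subseteq\R^n$ is convex or is $\eps$-far from convex relative to its own volume. The tester can draw uniform samples from $S$ and make membership queries. Their algorithm uses exponentially many samples, and the published lower bounds in their model apply only to particular tests.

We show that the sample complexity of this problem is $\Theta(n+1/\eps)$. The lower bound holds for adaptive testers with two-sided error, under every finite bound on the number of queries. Its proof carries over to Euclidean space the hidden-center argument that \cite{CDHNSY25} developed for Boolean halfspaces. We also show that the total number of oracle calls must be $\Omega(n/\sqrt{\eps})$ for $\eps\ge n^{-2/5}$. Thus dimension and accuracy contribute additively to the number of samples, but not to the total cost.
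\end{abstract}

\section{Introduction}\label{sec:intro}

Algorithms for sampling, integration and optimization in high dimensions usually take the convexity of their input as a promise. Rademacher and Vempala \cite{RV04} asked how hard it is to check this promise. The question has since been studied over Gaussian space \cite{CFSS17,CDNSW25} and over the ternary cube \cite{BBH24}. This paper concerns the original model of \cite{RV04}, in which the input is an arbitrary set $S\subseteq \R^n$ of finite positive volume. The model has two features:

\begin{itemize}
\item Distance is measured at the scale of the input. We call $S$ \emph{$\eps$-far from convex} if $\reldist(S)\ge\eps$, where
\[
\reldist(S):=\inf_{K\text{ convex}}\frac{\vol(S\,\triangle\,K)}{\vol(S)}.
\]
\item The tester has two oracles. One returns an independent uniform point of $S$, and the other answers whether a chosen point lies in $S$. Nothing is promised about the position or shape of $S$.
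\end{itemize}

As pointed out in \cite{CDHLNSY25}, this is the continuous counterpart of \emph{relative-error} testing of Boolean functions, which has recently received much attention \cite{CDHLNSY25,CDHNSY25,CDHNSY26}.

\medskip
\noindent\textbf{Earlier work.}
The tester of \cite{RV04} uses $\poly(n)(c/\eps)^n$ oracle calls, of which exponentially many are samples. The same paper proves an exponential lower bound for the test that inspects segments between random points. Blais and Bommireddi \cite{BB20} strengthened that bound and extended it to the test that inspects convex hulls of random points. Chen, De, Nadimpalli, Servedio and Waingarten \cite[Section~1.3]{CDNSW25} note that these results leave general testers untouched. Their own lower bounds are for absolute error under the Gaussian measure. We know of no published lower bound for general testers in the model of \cite{RV04} that grows with $n$.

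\medskip
\noindent\textbf{Samples versus queries.}
The two oracles are different resources. A query may amount to evaluating a few constraints, whereas there is no general efficient way to sample from a set that is not known to be convex. A single sample already provides a point of $S$, and from there binary search locates the boundary to any desired precision. One might therefore expect queries to be able to do the rest of the work. This leads to the following question:

\begin{quote}
How many samples does it take to test convexity, if membership queries are free?
\end{quote}

We answer it up to a constant factor. Table~\ref{table:results} summarizes the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Resource & Earlier work & This work\\
\midrule
Samples, upper bound & $\poly(n)(c/\eps)^n$ \cite{RV04} & $n+1+\lceil 10/\eps\rceil$\\
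Samples, lower bound & particular tests \cite{RV04,BB20} & $\Omega(n+1/\eps)$\\
All calls, upper bound & $\poly(n)(c/\eps)^n$ \cite{RV04} & ---\\
All calls, lower bound & particular tests \cite{RV04,BB20} & $\Omega(n\cdot\min\{\eps^{-1/2},n^{1/5}\})$\\
\bottomrule
\end{tabular}
\caption{Relative-error convexity testing in $\R^n$, for $\eps\le 1/7$. In the first two rows the number of queries may be any finite function of $n$ and $\eps$.}
\label{table:results}
\end{table}

\subsection{Our contribution: Relative-error testing of convex sets}

\noindent\textbf{Background.}
Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDHNSY25} proved that relative-error testing of halfspaces over $\{0,1\}^n$ requires either $\Omega(\log n/\log\log n)$ samples or $n^{0.01}$ non-adaptive queries. Their hard functions have almost all of their satisfying assignments on a Hamming sphere with a hidden center. Samples land on the sphere, but they leave the center uncertain enough that a query far from the samples misses it. A query close to a sample has a predictable answer. We take this idea from their work. In Euclidean space it turns out to defeat any prescribed number of queries.

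\medskip
\noindent\textbf{Our main result: Queries cannot replace samples.}

\begin{theorem}[Sample lower bound]\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and every integer $q\ge1$. Any $\frac17$-tester for convexity in $\R^n$ that makes at most $q$ membership queries must draw at least $cn$ samples. The tester may be adaptive and may have two-sided error.
\end{theorem}

The constant $c$ does not depend on $q$. An elementary tester with a very large number of queries shows that the bound is tight.

\begin{theorem}[Sample complexity]\label{thm:tight}
For every $n$ and every $0<\eps\le 1/7$, there is an $\eps$-tester for convexity in $\R^n$ that draws $n+1+\lceil10/\eps\rceil$ samples and makes a number of queries bounded in terms of $n$ and $\eps$. Every $\eps$-tester with a finite query bound draws $\Omega(n+1/\eps)$ samples.
\end{theorem}

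\noindent\textbf{The total number of calls.}
Once queries are charged for, a bound of the form $O(n+1/\eps)$ is no longer possible.

\begin{theorem}[Superlinear lower bound]\label{thm:total}
For $0<\eps\le1/7$, any $\eps$-tester for convexity in $\R^n$ makes $\Omega(n\cdot\min\{\eps^{-1/2},n^{1/5}\})$ oracle calls in total.
\end{theorem}

For example, $\Omega(n^{6/5})$ calls are needed when $\eps=n^{-2/5}$. We do not determine the total complexity; see Section~\ref{sec:discussion}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:overview} outlines the proofs and identifies the tools that come from earlier work. Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main}, \ref{thm:tight} and~\ref{thm:total} are proved in Sections~\ref{sec:main}, \ref{sec:tight} and~\ref{sec:total}. Section~\ref{sec:discussion} gives a consequence for distribution testing and some open problems.

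\section{Technical overview}\label{sec:overview}

\subsection{High-level overview of the construction}

A hard input must keep its samples from giving away the hidden structure. This is delicate because the sample distribution is determined by the input itself. We therefore modify a fixed body only by maps that preserve volume. For a symmetric $d\times d$ matrix $H$, define the \emph{lens}
\begin{equation}\label{eq:lens}
L_H:=\big\{(x,t)\in\R^d\times\R:\ |t-x^{\top}Hx|\le h(x)\big\},\qquad h(x):=1-|x|^2 .
\end{equation}
It is the image of $L_0$ under $(x,t)\mapsto(x,t+x^\top Hx)$. The $x$-part of a uniform sample thus has a distribution that does not depend on $H$. The lens is convex when $\|H\|\le1$, and a single eigenvalue above $1+\gamma$ makes it $\Omega(\gamma)$-far from convex. Our yes-instances use a Gaussian matrix, and our no-instances add a random rank-one term to it. Random quadratic surfaces, of a different kind, also appear in \cite{CDNSW25}.

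Next we add the hidden center. In $\pm1$ coordinates, a Hamming sphere with center $z$ is the intersection of the cube with a hyperplane normal to $z$. Its Euclidean counterpart is therefore a thin slab around a hidden hyperplane. We introduce one more coordinate $u$ and impose $|u-z\cdot x|\le\eta$, where $z$ is a hidden Gaussian vector. This affects neither convexity nor the distance from convexity.

\subsection{High-level sketch of the lower bound arguments}

Theorem~\ref{thm:main} follows the two stages of \cite{CDHNSY25}. Let $V$ be the span of the $x$-parts of the samples. The first stage shows that the restriction of $H$ to $V$ has nearly the same distribution in both cases when $\dim V\le cn$. This is the usual second-moment calculation for a spiked Gaussian matrix, as in \cite{MRZ15,LW16}.

The second stage shows that queries reveal nothing else about $H$. There are two kinds of query:
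\begin{enumerate}
\item[(i)] If $x$ is far from $V$, then $z\cdot x$ is still uncertain after the samples are seen, and the query misses the slab.
\item[(ii)] If $x$ is close to $V$, then the answer is determined by the restriction of $H$ to $V$, unless the query is extremely close to the boundary of the lens. We exclude this by shifting the lens by a random amount that the samples do not pin down.
\end{enumerate}
A Hamming sphere cannot be made thinner, but our slab can. Both failure probabilities can therefore be made small enough for a union bound over an entire decision tree.

For Theorem~\ref{thm:total} the tester may have enough samples to learn the slab, so we use the lens alone. Each oracle call can be simulated with one linear measurement of $H$. We show that $\Omega(kd)$ adaptive measurements are needed to locate the top eigenvalue to within $1/k^2$. We plant a low-rank term at each of $k+2$ strengths and then delete one of the terms. The acceptance probability is a polynomial in the deleted strength, and after $q$ measurements this polynomial is at most $e^{O(1+q/d)}$ on a complex disk. It is thus essentially of degree $O(1+q/d)$. Chebyshev's extremal bound finishes the proof, as in the polynomial method \cite{NS94}.

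Related eigenvalue lower bounds are known for matrix-vector products \cite{SER18,BHSW20}, and \cite{NSW22} studies tests of positive semidefiniteness by linear measurements. Vempala \cite{Vem26} recently used determinants in a different way to prove a nearly quadratic lower bound for optimization from membership queries without samples.

\section{Preliminaries}\label{sec:prelim}

The main random objects are written in bold. We write $|x|$ for the Euclidean norm, and $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms. The space $\Sym_d$ of real symmetric $d\times d$ matrices carries the inner product $\langle M,M'\rangle=\tr(MM')$. Throughout, $\bG$ is a standard Gaussian vector of this Euclidean space and $\bW:=\bG/\sqrt d$.

\begin{fact}[{\cite[Theorem II.11]{DS01}}]\label{fact:norm}
$\Pr[\|\bW\|>2]\le 2e^{-d/6}$.
\end{fact}

\begin{fact}[{\cite[Lemma 1]{LM00}}]\label{fact:LM}
If $0\preceq R\preceq I_d$, $\bg\sim N(0,I_d)$ and $t>0$, then
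\[
\Pr\big[\,|\bg^\top R\bg-\tr R|>2\sqrt{dt}+2t\,\big]\le2e^{-t}.
\]
\end{fact}

\noindent\textbf{Relative-error testing.}
An \emph{$\eps$-tester} receives the two oracles for a measurable set $S$ with $0<\vol(S)<\infty$. It must accept with probability at least $2/3$ if $S$ is convex, and reject with probability at least $2/3$ if $\reldist(S)\ge\eps$. Bounds on its samples and queries are worst-case bounds that depend only on $n$ and $\eps$. Its computation is measurable but otherwise unrestricted. All of our hard inputs are compact and have nonempty interior.

\section{An $\Omega(n)$ lower bound on samples: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n=d+2$, and write points of $\R^n$ as $(x,t,u)\in\R^d\times\R\times\R$. We consider algorithms that draw $s:=\lfloor10^{-10}d\rfloor$ samples and make at most $q$ queries. We may assume that all samples are drawn at the start. Set
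\begin{equation}\label{eq:params}
N:=2^q,\qquad \kappa:=\frac1{100n^2},\qquad \rho:=\frac{\kappa}{5600N},\qquad \eta:=\frac{\rho}{100N}.
\end{equation}

\subsection{The yes- and no- distributions}

For $H\in\Sym_d$, $z\in\R^d$ and $b\in\R$, let
\[
S(H,z,b):=\big\{(x,t,u):\ |t-x^\top Hx-b|\le h(x)\ \text{ and }\ |u-z\cdot x|\le\eta\big\}.
\]
This is the image of $L_H\times[-\eta,\eta]$ under the affine map $(x,t,u)\mapsto(x,t+b,u+z\cdot x)$. Draw the following independently of each other and of $\bW$: a vector $\bz\sim N(0,I_d)$, a uniform $\bb\in[0,1]$, and a uniform unit vector $\bw\in\R^d$.

\medskip
\noindent\textbf{The yes- distribution.} A draw from $\Dyes$ is $\bS=S(\bH,\bz,\bb)$ with $\bH=\bW/2$.

\medskip
\noindent\textbf{The no- distribution.} A draw from $\Dno$ is $\bS=S(\bH,\bz,\bb)$ with $\bH=\bW/2+6\bw\bw^\top$.

\begin{lemma}\label{lem:lens}
If $\|H\|\le1$, then $L_H$ is convex. If $\lambda_{\max}(H)\ge1+\gamma$ with $0<\gamma\le7/2$, then $\reldist(L_H)\ge3\gamma/64$. Both statements also hold for $S(H,z,b)$.
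\end{lemma}

\begin{proof}
The lens is defined by $x^\top(H+I)x-1\le t\le 1+x^\top(H-I)x$. If $\|H\|\le1$, the left side is convex in $x$ and the right side is concave. This proves the first statement.

For the second, let $w$ be a unit vector with $\lambda:=w^\top Hw\ge1+\gamma$. Fix $y\perp w$ with $|y|<1$ and put $r=\sqrt{1-|y|^2}$. Give the plane $\{(y+aw,t):a,t\in\R\}$ affine coordinates $(\alpha,\beta)$ by
\[
a=r\alpha,\qquad t=y^\top Hy+2r\alpha\,w^\top Hy+r^2\beta .
\]
In these coordinates the slice of $L_H$ is
\[
C=\{(\alpha,\beta):\ |\beta-\lambda\alpha^2|\le1-\alpha^2\}.
\]
This set has area $8/3$, and its upper boundary is the graph of $f(\alpha)=1+(\lambda-1)\alpha^2$. For $|\alpha|<1/4$ and $0<\sigma<\gamma/4$, consider the points
\[
p_\pm=\big(\alpha\pm\tfrac12,\ f(\alpha\pm\tfrac12)-\sigma\big),\qquad
p_0=\frac{p_++p_-}2=\Big(\alpha,\ f(\alpha)+\frac{\lambda-1}4-\sigma\Big).
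\]
The vertical fibers of $C$ over $\alpha\pm\frac12$ have length at least $7/8>\sigma$, so $p_\pm\in C$. The midpoint $p_0$ lies above $C$. Hence every convex set $K$ in the plane disagrees with $C$ at one of the three points.

The three maps $(\alpha,\sigma)\mapsto p_-,p_0,p_+$ are injective and preserve area. Their images are disjoint, as one sees from the first coordinate. Their domain has area $\gamma/8$, so
\[
\operatorname{area}(C\triangle K)\ge\frac\gamma8=\frac{3\gamma}{64}\operatorname{area}(C).
\]
Slices of a convex set are convex, and affine maps preserve ratios of areas. Integrating over $y$ proves the bound for $L_H$. Integrating over $u$ as well proves it for $L_H\times[-\eta,\eta]$, and hence for its affine image $S(H,z,b)$.
\end{proof}

By Fact~\ref{fact:norm} we have $\|\bW\|\le2$ with probability $1-o(1)$. On this event a yes-instance is convex. A no-instance has $\bw^\top\bH\bw\ge5$, so its distance from convexity is at least $21/128>1/7$. In both cases $\|\bH\|\le7$.

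\subsection{The span of the samples does not suffice}

Every nonempty $t$-fiber of $\bS$ has length $2h(x)$, and every nonempty $u$-fiber has length $2\eta$. The $i$-th sample can therefore be generated as
\begin{equation}\label{eq:sample}
\big(\bx^i,\ \ (\bx^i)^\top\bH\bx^i+\bb+h(\bx^i)\btau^i,\ \ \bz\cdot\bx^i+\eta\bxi^i\big).
\end{equation}
Here $\bx^i$ has density proportional to $h$ on the unit ball, and $\btau^i,\bxi^i$ are uniform in $[-1,1]$. All of these variables are independent of each other and of $(\bH,\bz,\bb)$.

Let $V$ be the span of $\bx^1,\dots,\bx^s$, which has dimension $s$ almost surely. Let $\Pi$ be the orthogonal projection onto $V$, and put $\bH_V:=\Pi\bH\Pi$. The samples depend on $\bH$ only through $\bH_V$, and on $\bz$ only through $\Pi\bz$.

\begin{lemma}\label{lem:section}
Fix any subspace $V$ of dimension $s$. The distributions of $\bH_V$ under $\Dyes$ and $\Dno$ have total variation distance at most $0.02$.
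\end{lemma}

\begin{proof}
The matrix $\bG_V=\Pi\bG\Pi$ is a standard Gaussian in the space of symmetric operators on $V$. Write $\Pi\bw=r\bv$, where $r=|\Pi\bw|$ and $\bv$ is a uniform unit vector of $V$ independent of $r$. After multiplying by $2\sqrt d$, we must compare $\bG_V$ with $\bG_V+12\sqrt d\,r^2\bv\bv^\top$.

Since $\E r^2=s/d$, we have $r^2\le100s/d$ with probability at least $0.99$. Fix such an $r$ and put $a=144dr^4$. The likelihood ratios of Gaussian shifts by $Y$ and $Y'$ have inner product $e^{\langle Y,Y'\rangle}$. So the $\chi^2$-divergence of the shifted distribution from the unshifted one is $\E e^{a(\bv\cdot\bv')^2}-1$, where $\bv'$ is an independent copy of $\bv$. We have
\[
\E(\bv\cdot\bv')^{2j}=\frac{(2j-1)!!}{s(s+2)\cdots(s+2j-2)}\le\frac{(2j-1)!!}{s^j},
\]
and therefore $\E e^{a(\bv\cdot\bv')^2}\le(1-2a/s)^{-1/2}$. Our choice of $s$ gives $2a/s\le 2.88\cdot10^6s/d<3\cdot10^{-4}$, so $\chi^2\le2\cdot10^{-4}$. The conditional total variation distance is at most $\frac12\sqrt{\chi^2}\le0.01$. Averaging over $r$ proves the lemma.
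\end{proof}

\subsection{Queries do not help}

We compare the true membership oracle with the oracle for the set
\[
\bS^\circ:=\big\{(x,t,u):\ |x-\Pi x|\le\rho,\quad |t-x^\top\bH_Vx-\bb|\le h(x),\quad |u-\bz\cdot x|\le\eta\big\}.
\]
The following lemma says that a tester cannot find a point on which the two differ. We prove it in Section~\ref{sec:confine}, after deriving the theorem from it.

\begin{lemma}\label{lem:confine}
Fix any measurable rule that maps the $s$ samples to a list of at most $N$ points of $\R^n$. Under either $\Dyes$ or $\Dno$, the list contains a point of $\bS\triangle\bS^\circ$ with probability at most $0.04$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a $\frac17$-tester with $s$ samples and $q$ queries. By Lemma~\ref{lem:lens}, its acceptance probabilities under $\Dyes$ and $\Dno$ differ by at least $1/3-o(1)$. Fix its random coins so that this gap is preserved.

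Once the samples are given, the tester is a binary decision tree of depth at most $q$. The tree contains at most $N$ query points, and each of them is a function of the samples. By Lemma~\ref{lem:confine}, answering the queries according to $\bS^\circ$ instead of $\bS$ changes each of the two acceptance probabilities by at most $0.04$.

After this change, the output is a function of $\bH_V$ and of $(\bz,\bb,(\bx^i,\btau^i,\bxi^i)_{i\le s})$. The latter tuple is independent of $\bH$, has the same distribution in both cases, and determines $V$. Conditioning on it and applying Lemma~\ref{lem:section} shows that the two modified acceptance probabilities differ by at most $0.02$. The original gap is therefore at most $0.1$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:confine}}\label{sec:confine}

Call a listed point $(x,t,u)$ \emph{far} if $|x-\Pi x|>\rho$, and \emph{near} otherwise.

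\medskip
\noindent\textbf{Case 1: Far points.}
A far point is never in $\bS^\circ$. Condition on $\bH$, $\bb$, $\Pi\bz$ and all $(\bx^i,\btau^i,\bxi^i)$. This fixes the samples and the list, while $(I-\Pi)\bz$ remains a standard Gaussian on $V^\perp$. For a far point, $\bz\cdot x$ is then Gaussian with standard deviation greater than $\rho$. Hence
\[
\Pr\big[\,|u-\bz\cdot x|\le\eta\,\big]\le\frac{2\eta}{\sqrt{2\pi}\,\rho}\le\frac\eta\rho .
\]
The probability that some far point lies in $\bS$ is at most $N\eta/\rho=0.01$.

\medskip
\noindent\textbf{Case 2: Near points.}
Suppose that $\|\bH\|\le7$ and that a near point lies in $\bS\triangle\bS^\circ$. Then $|x|\le1$, and exactly one of the two constraints on $t$ holds. Moreover,
\[
|x^\top\bH x-x^\top\bH_Vx|=\big|(x-\Pi x)^\top\bH(x+\Pi x)\big|\le14\rho .
\]
So $\bb$ is within $14\rho$ of one of the two numbers $t-x^\top\bH x\pm h(x)$. Let $Z\subseteq\R$ be the union of these neighborhoods over all listed points. It is determined by $\bH$ and the samples, and its measure is at most $56\rho N$.

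\begin{claim}\label{claim:offset}
Conditioned on $\bH$, $\bz$ and the samples, $\bb$ is uniform on an interval $J$. The length of $J$ is less than $\kappa$ with probability at most $0.01$.
\end{claim}

\begin{proof}
The $u$-coordinates of the samples do not involve $\bb$. Given $\bH$, $\bx^i$ and $\bb=b$, the $t$-coordinate $t^i$ of the $i$-th sample has density $1/(2h(\bx^i))$ on an interval. This value does not depend on $b$. By Bayes' rule, $\bb$ is conditionally uniform on
\[
J=\big\{b\in[0,1]:\ |t^i-(\bx^i)^\top\bH\bx^i-b|\le h(\bx^i)\text{ for all }i\big\}.
\]
By \eqref{eq:sample}, $J$ contains $[\bb,\bb+\kappa]$ provided that $\bb\le1-\kappa$ and $h(\bx^i)(1+\btau^i)\ge\kappa$ for all $i$. The average of $h$ over the unit ball is $2/(d+2)$. Since $\bx^i$ has density proportional to $h$, it follows that
\[
\Pr\big[h(\bx^i)(1+\btau^i)<\kappa\big]\le\E\,\frac{\kappa}{2h(\bx^i)}=\frac{\kappa(d+2)}4 .
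\]
The total failure probability is at most $\kappa+s\kappa(d+2)/4\le\kappa n^2=0.01$.
\end{proof}

The claim gives $\Pr[\bb\in Z]\le0.01+56\rho N/\kappa=0.02$. Adding the two cases and the probability $o(1)$ that $\|\bH\|>7$ proves Lemma~\ref{lem:confine}. \qed

\section{Matching bounds on samples: Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

\subsection{The upper bound}

The samples are used only to find a bounding box and to check it. Inside the box we test by learning, in the manner of \cite{GGR98}. Note that $n+1$ samples are affinely independent almost surely.

\begin{claim}\label{claim:box}
There is $T=T(n)$ such that the following holds with probability at least $0.95$ for every convex input $S$. In the affine coordinates that send $n+1$ samples to $0,e_1,\dots,e_n$, we have $S\subseteq[-T,T]^n$.
\end{claim}

\begin{proof}
The event is affine invariant. By John's theorem \cite{Bal97} we may assume that the closure of $S$ lies between the unit ball $B$ and $nB$. Call the samples $\bv^0,\dots,\bv^n$. For $i\ge1$, the point $\bv^i$ is within distance $\beta$ of the affine hull of its predecessors with probability at most $2\beta(2n)^{n-1}/\vol(B)$. Choose $\beta=\beta(n)>0$ to make this at most $1/(20n)$. With probability at least $0.95$ we then have $|\det(\bv^1-\bv^0,\dots,\bv^n-\bv^0)|\ge\beta^n$. The diameter of $S$ is at most $2n$, so Cramer's rule and Hadamard's inequality bound every new coordinate of every point of $S$ by $T:=(2n/\beta)^n$.
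\end{proof}

Let $C=[-T,T]^n$ and $\theta=\eps/(24\,n!)$. By Blaschke's selection theorem \cite[Section~1.8]{Sch14}, there is a finite family $\mathcal K$ of convex subsets of $C$ such that every convex subset of $C$ is within $\theta$ of a member of $\mathcal K$ in volume of symmetric difference. The tester is as follows.

\begin{enumerate}
\item Draw $n+1$ samples and pass to the coordinates of Claim~\ref{claim:box}. All volumes below are measured in these coordinates.
\item Draw $\lceil10/\eps\rceil$ further samples, and reject if any of them lies outside $C$.
\item Query uniform points of $C$ to estimate $\vol(S\cap C)$ and $\vol((S\cap C)\triangle K)$ for all $K\in\mathcal K$. Use enough queries that all estimates have error at most $\theta$ with probability at least $0.95$.
\item Accept if the first estimate is at least $1/(2\,n!)$ and one of the others is at most $2\theta$. Otherwise reject.
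\end{enumerate}

By Hoeffding's inequality, the number of queries is bounded in terms of $n$ and $\eps$. A convex $S$ contains the standard simplex and so has volume at least $1/n!$. It is accepted whenever $S\subseteq C$ and the estimates are accurate, which happens with probability at least $0.9$.

Now let $\reldist(S)\ge\eps$, and fix the outcome of Step~1. If $\vol(S\setminus C)\ge\eps\vol(S)/2$, then Step~2 rejects with probability at least $1-e^{-5}$. Otherwise, suppose that the estimates are accurate and the tester accepts. Then $\vol(S)\ge1/(4\,n!)$, and some $K\in\mathcal K$ satisfies
\[
\vol(S\triangle K)<\eps\vol(S)/2+3\theta\le\eps\vol(S),
\]
a contradiction. So the tester rejects with probability at least $0.95$.

\subsection{The lower bound}

Given Theorem~\ref{thm:main}, it remains to prove a bound of $\Omega(1/\eps)$. For a tester with $q\ge1$ queries, compare the cube $[0,1]^n$ with
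\[
S_j=\big([0,1]\cup[2j,2j+2\eps]\big)\times[0,1]^{n-1},
\]
where $j$ is uniform in $\{1,\dots,100q\}$. Consider a line parallel to $e_1$ that meets $S_j$. On this line a convex set either misses one of the two intervals or covers the gap between them. Hence $\reldist(S_j)\ge2\eps/(1+2\eps)\ge\eps$.

We couple the two runs so that each sample agrees except with probability at most $2\eps$. The run on the cube is independent of $j$, so it queries the added box with probability at most $0.01$. With $s$ samples the acceptance probabilities differ by at most $2\eps s+0.01$, which forces $s=\Omega(1/\eps)$. \qed

\section{A superlinear lower bound on oracle calls: Proof of Theorem~\ref{thm:total}}\label{sec:total}

A \emph{linear measurement} of $A\in\Sym_d$ returns the exact value of $\langle M,A\rangle$ for a chosen $M\in\Sym_d$.

\begin{proposition}\label{prop:eig}
There are constants $k_0,c_1,c_2>0$ such that the following holds for all integers $k$ with $k_0\le k\le c_1d^{1/5}$. Let $\delta=1/(6k^2)$. Suppose that a randomized algorithm makes at most $q$ adaptive linear measurements of $A\in\Sym_d$, accepts with probability at least $0.99$ when $\|A\|\le3$, and accepts with probability at most $0.01$ when $\lambda_{\max}(A)\ge3+\delta$. Then $q\ge c_2kd$.
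\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Put $d=n-1$ and $k=\lfloor\min\{(384\eps)^{-1/2},c_1d^{1/5}\}\rfloor$. If $k<k_0$, the claimed bound is $\Omega(n)$ and follows from Theorem~\ref{thm:tight}. Otherwise, run the tester on $L_{A/3}$. A query $(x,t)$ can be answered from the single measurement $\langle xx^\top,A\rangle$. A sample has the form $(\bx,\bx^\top A\bx/3+h(\bx)\btau)$, with $(\bx,\btau)$ distributed as in \eqref{eq:sample}, so it also costs one measurement.

By Lemma~\ref{lem:lens}, $L_{A/3}$ is convex when $\|A\|\le3$, and $\reldist(L_{A/3})\ge\delta/64\ge\eps$ when $\lambda_{\max}(A)\ge3+\delta$. A constant number of repetitions reduces the error to $0.01$, and Proposition~\ref{prop:eig} applies.
\end{proof}

\subsection{The hard matrices}

Let $\phi(x)=1/(3-x)$ on $[-2,2]$, extended continuously by constants to all of $\R$. Put $\mu:=\E\tr\phi(\bW)/d$, so that $1/5\le\mu\le1$. Define
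\[
\Lambda:=\frac1{\mu(1+\delta)},\qquad
\lambda_j:=\frac\Lambda2\Big(1+\cos\frac{j\pi}k\Big)\quad(0\le j\le k),\qquad
\lambda_*:=\Lambda(1+3\delta).
\]
All of these numbers lie in $[0,7]$. For each $j\in\mathcal J:=\{0,\dots,k,*\}$, draw independent vectors $\bg_j,\bg_j'\sim N(0,I_d)$ and set
\[
\bX_j:=\frac{\bg_j\bg_j^\top+\bg_j'\bg_j'^{\top}}d,\qquad
\bA:=\bW+\sum_{j\in\mathcal J}\lambda_j\bX_j,\qquad
\bA^{(j)}:=\bA-\lambda_j\bX_j .
\]
Deleting the strongest term gives a yes-instance, and deleting any other term gives a no-instance. The proof is the standard resolvent argument for outlying eigenvalues (see \cite{BN11}), with explicit errors.

\begin{lemma}\label{lem:spectrum}
With probability at least $0.99$, we have $\|\bA^{(*)}\|\le3$ and $\lambda_{\max}(\bA^{(j)})\ge3+\delta$ for all $0\le j\le k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $d\times r$ matrix whose $r=2k+4$ columns are the vectors $\bg_j,\bg_j'$. When $\|\bW\|\le2$, put
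\[
R=(3I-\bW)^{-1}=\phi(\bW),\qquad Q=\Gamma^\top R\Gamma/d .
\]
We first show that $Q$ is close to $\mu I$. The function $\phi$ is $1$-Lipschitz. By the Hoffman--Wielandt inequality, $\tr\phi(\bW)/d$ is a $(1/d)$-Lipschitz function of $\bG$. The Gaussian Poincar\'e and Chebyshev inequalities show that it is within $d^{-1/2}$ of $\mu$ except with probability $1/d$.

Now fix $\bW$ with $\|\bW\|\le2$. For a unit vector $y\in\R^r$ we have $\Gamma y\sim N(0,I_d)$. Fact~\ref{fact:LM} with $t=4r$ gives $|y^\top Qy-\tr R/d|\le12\sqrt{r/d}$ except with probability $2e^{-4r}$. Take a union bound over a $\frac14$-net of size $9^r$, which controls the operator norm up to a factor of $2$ \cite[Section~4.4]{Ver18}. For small $c_1$ and large $k_0$, we conclude that with probability at least $0.99$,
\[
\|\bW\|\le2\qquad\text{and}\qquad\|Q-\mu I\|\le25\sqrt{r/d}\le\mu\delta/2 .
\]

On this event $\|R^{1/2}\Gamma\Gamma^\top R^{1/2}/d\|=\|Q\|\le1/\Lambda$. Hence $\Lambda\Gamma\Gamma^\top/d\preceq3I-\bW$, and
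\[
-2I\preceq\bW\preceq\bA^{(*)}\preceq\bW+\Lambda\Gamma\Gamma^\top/d\preceq3I .
\]
For $j\ne*$ we have $\bA^{(j)}\succeq\bW+\lambda_*\bg_*\bg_*^\top/d$. Put $x=R\bg_*$ and $m=\bg_*^\top R\bg_*/d$. Since $m$ is a diagonal entry of $Q$ and $\delta\le1/5$,
\[
\lambda_*m\ge\frac{(1+3\delta)(1-\delta/2)}{1+\delta}\ge1+\delta .
\]
Also $x^\top(3I-\bW)x=\bg_*\cdot x=dm$. It follows that
\[
x^\top(\bA^{(j)}-3I)x\ge(\lambda_*m-1)\,x^\top(3I-\bW)x\ge\delta|x|^2 .\qedhere
\]
\end{proof}

\subsection{The acceptance probability is a polynomial}

Fix an algorithm as in Proposition~\ref{prop:eig}, and let $F(A)\in[0,1]$ be its acceptance probability on $A$. We may assume that $q<\dim\Sym_d$. Let $\bG'$ be an independent copy of $\bG$. For $\lambda\in\mathbb C$ define
\[
\Psi_\lambda(G):=\E_{\bG'}\det\Big(I-\frac{2\lambda}{\sqrt d}(G+\ii\bG')\Big),\qquad
p(\lambda):=\E\big[\Psi_\lambda(\bG)F(\bA)\big].
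\]
Here $\bG$ is the matrix for which the Gaussian part of $\bA$ is $\bW=\bG/\sqrt d$. The function $p$ is a polynomial in $\lambda$. It has the following two properties.

\begin{lemma}\label{lem:delete}
For every $j\in\mathcal J$ we have $p(\lambda_j)=\E F(\bA^{(j)})$.
\end{lemma}

\begin{lemma}\label{lem:growth}
If $|\lambda|^2\le d/16$, then $|p(\lambda)|\le\exp\big(|\lambda|^2(4+8(q+1)/d)\big)$.
\end{lemma}

We first show how they imply the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:eig}]
Lemmas~\ref{lem:spectrum} and~\ref{lem:delete} give $p(\lambda_*)\ge0.98$ and $0\le p(\lambda_j)\le0.02$ for $0\le j\le k$. By Lemma~\ref{lem:growth}, on the circle of radius $14$ we have
\[
|p|\le B:=\exp\big(196(4+8(q+1)/d)\big).
\]
Let $p_k$ be the sum of the terms of $p$ of degree at most $k$. Cauchy's estimate bounds the $m$-th coefficient of $p$ by $B\cdot14^{-m}$. Therefore $|p-p_k|\le\Delta:=B2^{-k}$ on $[0,7]$.

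Let $T_k$ be the $k$-th Chebyshev polynomial. A polynomial of degree at most $k$ that is bounded by $1$ at the points $\cos(j\pi/k)$, $0\le j\le k$, is bounded by $T_k(y)$ at every $y\ge1$. Indeed, the Lagrange coefficients at $y$ have signs $(-1)^j$, and $T_k(\cos(j\pi/k))=(-1)^j$. Under the substitution $\lambda=\frac\Lambda2(1+y)$, the point $\lambda_*$ corresponds to $y=1+1/k^2$. Since $T_k(1+1/k^2)\le\cosh\sqrt2<3$, we obtain
\[
0.98-\Delta\le|p_k(\lambda_*)|\le3(0.02+\Delta).
\]
Thus $\Delta\ge0.23$, which gives $196(4+8(q+1)/d)\ge k\ln2-2$. For large $k_0$ this implies $q\ge c_2kd$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:delete} and~\ref{lem:growth}}

Both proofs use one observation. Let $\bg,\bg'$ be independent standard Gaussians in a real Euclidean space, and let $P$ be a polynomial. Then for every complex vector $y$,
\begin{equation}\label{eq:mean}
\E\,P(y+\bg+\ii\bg')=P(y).
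\end{equation}
This holds because the distribution of $\bg+\ii\bg'$ is invariant under multiplication by $e^{\ii\vartheta}$, so each homogeneous term of positive degree in $\bg+\ii\bg'$ has mean zero.

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
For any polynomial $P$ and any $Y\in\Sym_d$, completing the square gives
\[
\E\big[P(\bG)e^{\ii\langle Y,\bG\rangle}\big]=\E\big[P(\bG+\ii Y)\big]\cdot\E e^{\ii\langle Y,\bG\rangle}.
\]
Apply this to $\Psi_\lambda$, with $Y/\sqrt d$ in place of $Y$, and use \eqref{eq:mean}. We get
\[
\E\big[\Psi_\lambda(\bG)e^{\ii\langle Y,\bW\rangle}\big]=\det(I-2\ii\lambda Y/d)\cdot\E e^{\ii\langle Y,\bW\rangle}.
\]
On the other hand, diagonalizing $Y$ shows that
\[
\E e^{\ii\lambda_j\langle Y,\bX_j\rangle}=\det(I-2\ii\lambda_jY/d)^{-1}.
\]
The exponent is $-1$ because $\bX_j$ is built from two Gaussian vectors. For $\lambda=\lambda_j$ the two determinants cancel. By independence,
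\[
\E\big[\Psi_{\lambda_j}(\bG)e^{\ii\langle Y,\bA\rangle}\big]=\E e^{\ii\langle Y,\bA^{(j)}\rangle}\qquad\text{for all }Y\in\Sym_d .
\]
A finite complex measure is determined by its Fourier transform. So the same identity holds with the bounded function $F$ in place of $e^{\ii\langle Y,\cdot\rangle}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Condition on the coins of the algorithm and on all the matrices $\bX_j$. Measuring $\bA$ is then equivalent to measuring $\bG$. Add $M_1=I/\sqrt d$ as a first measurement. By Gram--Schmidt and padding, we may assume that the algorithm makes exactly $q+1$ adaptively chosen orthonormal measurements $M_1,\dots,M_{q+1}$.

Put $\alpha_t=\langle M_t,\bG\rangle$. By induction on $t$, the $\alpha_t$ are independent standard normal variables. Conditioned on all of them, $\bG-\sum_t\alpha_tM_t$ is a standard Gaussian in the orthogonal complement of the $M_t$. The same decomposition applies to $\bG'$, with coefficients $\alpha_t'=\langle M_t,\bG'\rangle$ that are standard normal and independent of each other and of the $\alpha_t$.

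The output of the algorithm is a function of the $\alpha_t$. Averaging over the two orthogonal parts by \eqref{eq:mean}, we find that the conditional value of $p(\lambda)$ has absolute value at most $\E|\det(I-Y)|$, where
\[
Y=\frac{2\lambda}{\sqrt d}\sum_t\zeta_tM_t,\qquad\zeta_t=\alpha_t+\ii\alpha_t' .
\]
The inequality of arithmetic and geometric means, applied to the squared singular values of $I-Y$, gives Carleman's determinant bound (see \cite{Sim05}):
\[
|\det(I-Y)|\le\Big(\frac{\|I-Y\|_F^2}d\Big)^{d/2}\le\exp\Big(-\operatorname{Re}\tr Y+\frac12\|Y\|_F^2\Big).
\]
Orthonormality and the choice of $M_1$ imply that
\[
\tr Y=2\lambda\zeta_1,\qquad\|Y\|_F^2=\frac{4|\lambda|^2}d\sum_t|\zeta_t|^2 .
\]
Neither quantity depends on which measurements were chosen. Now $\operatorname{Re}(\lambda\zeta_1)\sim N(0,|\lambda|^2)$, and $\sum_t|\zeta_t|^2$ is chi-squared with $2(q+1)$ degrees of freedom. By Cauchy--Schwarz,
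\[
\E|\det(I-Y)|\le e^{4|\lambda|^2}\Big(1-\frac{8|\lambda|^2}d\Big)^{-(q+1)/2}\le\exp\Big(4|\lambda|^2+\frac{8|\lambda|^2(q+1)}d\Big).
\]
The last step uses $-\ln(1-x)\le2x$ for $0\le x\le1/2$. Averaging over the conditioning proves the lemma.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\noindent\textbf{Limits of the constructions.}
The slab in Theorem~\ref{thm:main} gets thinner as $q$ grows. Some such dependence is unavoidable: a tester that knows a box in which $S$ has density bounded below can generate its own samples by rejection. If the queries are chosen non-adaptively after the samples, our proof works with $N=q$ in \eqref{eq:params}, and the thickness is only $1/\poly(n,q)$.

Proposition~\ref{prop:eig} is tight up to a factor of $O(\log d)$. The Lanczos method applied to $A^2$ solves that problem with $O(k\log d)$ matrix-vector products \cite{KW92}, each of which consists of $d$ linear measurements. The distance bound in Lemma~\ref{lem:lens} also has the right order. If $\|H\|\le1+\gamma$, then replacing $h$ by $(1+\gamma)h$ in \eqref{eq:lens} gives a convex set that contains $L_H$ and has $1+\gamma$ times its volume.

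\medskip
\noindent\textbf{Testing log-concavity.}
Consider a tester that is given samples from a density on $\R^n$ and exact evaluations of that density. It must distinguish log-concave densities from those at total variation distance at least $\eps$ from every log-concave density. The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:total} hold for this problem too, with the distance parameter divided by $4$.

To see this, give the tester the uniform density on our hard set $S$. Within each construction all sets have the same known volume $v$, so an evaluation is just a membership query. If $S$ is convex, this density is log-concave. Conversely, for any log-concave density $f$, the set $K=\{f\ge1/(2v)\}$ is convex, and $|f-\mathbf 1_S/v|\ge1/(2v)$ on $K\triangle S$. Hence $\dtv(f,\mathbf 1_S/v)\ge\reldist(S)/4$.

\medskip
\noindent\textbf{Directions for future work.}
Our results settle the number of samples but not the total number of oracle calls. For constant $\eps$ they give only $\Omega(n)$, and it would be interesting to know whether a bound of $n^{1+\Omega(1)}$ holds. By the remarks above, this cannot come from reducing lenses to linear measurements. It is also natural to ask whether the factor $\eps^{-1/2}$ in Theorem~\ref{thm:total} can be raised to $\eps^{-1}$. Finally, what is the leading constant in the sample complexity? Theorem~\ref{thm:tight} shows that it is at most $1$, and we do not know whether it tends to $1$ as $\eps\to0$.

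\end{document}
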